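\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tate}{\operatorname{T}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{Fusion categories of rank 2 in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof, Ostrik and Venkatesh asked whether a fusion category in positive characteristic can have the fusion rule $X\otimes X\cong\one\oplus mX$ with $m\ge 2$. We show that for pivotal categories in characteristic $2$ the answer is no whenever $m\not\equiv 2\pmod 4$. The remaining residue class is left open. For the proof we construct a Frobenius functor on the Drinfeld center of any pivotal fusion category in characteristic $2$. It shows that the sum of the self-dual simple objects always admits a half-braiding.
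\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Fix an algebraically closed field $k$. By a \emph{fusion category} over $k$ we mean a semisimple rigid $k$-linear monoidal category $\cC$ whose unit $\one$ is simple, whose morphism spaces are finite dimensional, and which has finitely many simple objects up to isomorphism. Their number is the \emph{rank} of $\cC$. Our general reference is \cite{EGNO}. In rank $2$ there is one simple object $X$ besides the unit, and the fusion rules are determined by a single integer $m\ge 0$:
\begin{equation}\label{eq_rule}
X\otimes X\cong\one\oplus mX .
\end{equation}

Ostrik proved in \cite{O1} that $m\le 1$ in characteristic zero. In characteristic $p$, a fusion category of nonzero global dimension lifts to characteristic zero with the same fusion rules \cite[Theorem 9.3]{ENO}, so the bound persists. If the global dimension vanishes, however, the Drinfeld center is not semisimple, and the arithmetic of modular categories on which Ostrik's proof rests is unavailable. Etingof, Ostrik and Venkatesh asked whether $m\ge 2$ can then occur, and showed that it cannot if $\cC$ is braided \cite[\S 4.3]{EOV}. Recently Gelaki settled the question for $p\equiv 3\pmod 4$ and excluded $m=2$ for all odd $p$ \cite{G}. He did so by showing that vanishing of the global dimension imposes a congruence modulo $p$.

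We consider $p=2$. Here no such congruence can help, since a pivotal category with $m$ even always has global dimension zero. We know of no published result that excludes an even value of $m$ in this characteristic without assuming a braiding. We exclude all positive multiples of $4$ for pivotal categories. This falls short of a complete answer: we do not decide the case $m\equiv 2\pmod 4$, and we do not treat categories without a pivotal structure.

Our tool is the Tate cohomology of the half turn on $\Hom(\one,A\otimes A)$. For symmetric categories, the same construction applied to the symmetry of $A\otimes A$ is the Frobenius functor of \cite{O2,EO}. Its use with cyclic symmetry alone goes back to Kaledin's work on Hochschild homology \cite{K1,K2}. The rotation operators we need are those of Ng and Schauenburg \cite{NS2}. A Frobenius symmetry special to characteristic $2$ was found for the Haagerup--Izumi equations in \cite{GSY}.

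\section{Main theorem and outline}\label{sec_outline}

\begin{theorem}[Main Theorem]\label{thm_main}
Let $\cC$ be a pivotal fusion category over an algebraically closed field of characteristic $2$.
\begin{enumerate}
\item\label{main_central} The direct sum of the self-dual simple objects of $\cC$, each taken once, admits a half-braiding.
\item\label{main_lift} If $\cC$ has the fusion rule \eqref{eq_rule} with $m$ even, then $X$ admits a half-braiding.
\item\label{main_bound} If $\cC$ has the fusion rule \eqref{eq_rule} with $m\not\equiv 2\pmod 4$, then $m\le 1$.
\end{enumerate}
\end{theorem}

Section~\ref{sec_prelim} fixes notation and describes objects of the center as functors equipped with rotation operators. It also gives an explicit model for the object $L$ of the center induced from the unit.

Section~\ref{sec_tate} constructs the Frobenius functor $\Phi$ and proves part~\ref{main_central}. It then evaluates $\Phi$ on $L$ and on tensor squares.

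Section~\ref{sec_lift} specializes to rank $2$ with $m$ even. There $L$ is the projective cover of the unit, and comparing it with $\Phi(\one)$ gives part~\ref{main_lift}.

Section~\ref{sec_isotropic} studies the trace form of the commutative algebra $L$. When $4$ divides $m$, this form has no isotropic subobject larger than the unit. It follows that the heart of $L$, its radical modulo its socle, is semisimple.

Section~\ref{sec_bound} shows that the heart is in fact simple, and proves part~\ref{main_bound} by counting multiplicities.

\section{Preliminaries and notational conventions}\label{sec_prelim}

From now on $k$ has characteristic $2$ and $\cC$ is a pivotal fusion category over $k$. By \cite{NS1} we may take the monoidal and pivotal structures to be strict. Morphisms are composed from right to left. We often write $AB$ for $A\otimes B$, and use the name of an object for its identity morphism. Sums over $b$ or $c$ run over representatives of the simple objects of $\cC$.

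\subsection{Rotations}

Bending the leg $A$ around a morphism gives isomorphisms
\[
r_{A,B}:\Hom(\one,AB)\longrightarrow\Hom(\one,BA),
\]
natural in $A$ and $B$. They satisfy $r_{A,\one}=\id$ and $r_{AB,C}=r_{B,CA}\,r_{A,BC}$. In particular $r_{B,A}=r_{A,B}^{-1}$, and the \emph{half turn} $r_{A,A}$ is an involution.

\subsection{The center}\label{sec_center}

Let $\cZ$ be the Drinfeld center of $\cC$ and $F:\cZ\to\cC$ the forgetful functor. An object $W$ of $\cZ$ carries a half-braiding $\sigma^W_A:WA\to AW$, and the braiding of $\cZ$ is $c_{W,W'}=\sigma^W_{W'}$. We use the following standard facts, none of which requires the global dimension to be nonzero.

\begin{enumerate}
\item[(Z1)] $\cZ$ is a finite tensor category, and the pivotal structure of $\cC$ lifts to it. Its projective objects coincide with its injective objects and form a tensor ideal \cite[\S\S 4.2, 6.1, 7.13]{EGNO}.
\item[(Z2)] The exact functor $F$ has a right adjoint $I$, with $FI(A)\cong\bigoplus_b bAb^*$ \cite{BV,S}. Every object $I(A)$ is injective, because $\cC$ is semisimple.
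\item[(Z3)] The top and the socle of an indecomposable projective object differ by a double dual and by tensoring with the distinguished invertible object \cite[\S 6.4]{EGNO}. Hence, if the projective cover of $\one$ has socle $\one$, every indecomposable projective object of $\cZ$ has isomorphic top and socle.
\end{enumerate}

\subsection{Cyclic functors}

A \emph{cyclic functor} is a $k$-linear functor $H$ from $\cC$ to finite dimensional vector spaces, together with natural isomorphisms $\rho_{A,B}:H(AB)\to H(BA)$ such that
\begin{equation}\label{eq_cyclic}
\rho_{AB,C}=\rho_{B,CA}\,\rho_{A,BC}.
\end{equation}
Morphisms are natural transformations commuting with $\rho$. An object $W$ of $\cZ$ gives the cyclic functor
\[
H_W(A)=\Hom_\cC(\one,WA),\qquad \rho^W_{A,B}(f)=r_{A,WB}\big((\sigma^W_A\otimes B)f\big).
\]

\begin{lemma}\label{lem_dictionary}
The assignment $W\mapsto H_W$ is an equivalence between $\cZ$ and the category of cyclic functors. A sequence in $\cZ$ is exact if and only if it is exact after evaluation at every simple object of $\cC$.
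\end{lemma}

\begin{proof}
By semisimplicity, $W\mapsto\Hom(\one,W\otimes-)$ is an equivalence from $\cC$ to the category of linear functors to finite dimensional vector spaces. Given $\rho$, the isomorphism $r_{A,WB}^{-1}\rho_{A,B}:\Hom(\one,WAB)\to\Hom(\one,AWB)$ is natural in $B$. It therefore comes from a unique isomorphism $\sigma_A:WA\to AW$, which is natural in $A$. Equation \eqref{eq_cyclic} becomes $\sigma_{AB}=(A\otimes\sigma_B)(\sigma_A\otimes B)$, and a morphism commutes with $\rho$ exactly when it commutes with $\sigma$. The last statement holds because $F$ is exact and faithful.
\end{proof}

We identify $W$ with $H_W$. Call $W$ \emph{untwisted} if $\rho^W_{A,\one}=\id$ for all $A$. Equivalently,
\begin{equation}\label{eq_untwisted}
r_{W,A}(f)=\sigma^W_A f\qquad\text{for all } A \text{ and all } f\in\Hom(\one,WA).
\end{equation}
The unit is untwisted, and so is every subobject of an untwisted object.

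\subsection{The object induced from the unit}\label{sec_L}

Put $H(A)=\bigoplus_b\Hom(b,Ab)$. The rule $x\otimes y\mapsto(A\otimes y)x$ identifies
\begin{equation}\label{eq_annulus}
\bigoplus_{b,c}\Hom(b,Ac)\otimes\Hom(c,Bb)\cong H(AB).
\end{equation}
Setting $\rho_{A,B}(x\otimes y)=y\otimes x$ makes $H$ a cyclic functor. Let $L$ be the corresponding object of $\cZ$. It is untwisted, and $FL\cong\bigoplus_b bb^*$. Let $\varepsilon:FL\to\one$ be the morphism which induces on $H(\one)$ the projection to the summand $b=\one$.

\begin{lemma}\label{lem_induced}
The morphism $L\to I(\one)$ adjoint to $\varepsilon$ is an isomorphism.
\end{lemma}

\begin{proof}
The underlying objects are isomorphic by (Z2). So it suffices to show that $\varepsilon$ is nonzero on every nonzero cyclic subfunctor $G$ of $H$. Take $x\in G(A)$ with a nonzero component $x_b$, and choose $\varphi:Ab\to b$ with $\varphi x_b=\id_b$. Write $\varphi=(b\otimes\ev)(\tilde\varphi\otimes b)$ with $\tilde\varphi:A\to bb^*$. In the decomposition \eqref{eq_annulus}, the part of $H(\tilde\varphi)x$ with $c=\one$ is $\id_b\otimes y$, where $y:\one\to b^*b$ satisfies $\ev\circ y=1$. Applying $\rho_{b,b^*}$ and then $H(\ev)$ gives an element of $G(\one)$ on which $\varepsilon$ takes the value $1$.
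\end{proof}

Thus $g\mapsto\varepsilon g$ is a bijection $\Hom_\cZ(W,L)\to\Hom_\cC(FW,\one)$. Define $i:\one\to L$ and $\mu:LL\to L$ by $\varepsilon i=1$ and $\varepsilon\mu=\varepsilon\otimes\varepsilon$. Then
\begin{equation}\label{eq_algebra}
\mu(i\otimes L)=\id_L,\qquad \mu\, c_{L,L}=\mu .
\end{equation}
Both identities are checked after composing with $\varepsilon$. The second uses the naturality of $\sigma^L$ with respect to $\varepsilon$.

Summing the right partial traces $\Hom(b,Ab)\to\Hom(\one,A)$ gives a nonzero natural map $\pi:H(A)\to\Hom(\one,A)$. The diagram for $\pi(x\otimes y)$ is a loop with two vertices $x$ and $y$ and two outer legs. Sliding $x$ around the loop shows that $\pi\rho_{A,B}=r_{A,B}\pi$. Hence $\pi:L\to\one$ is a morphism in $\cZ$.

\section{Proof of Theorem~\ref{thm_main} part \ref{main_central}: the Frobenius functor}\label{sec_tate}

\subsection{Construction}

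For a vector space $M$ with an involution $t$, let
\[
\Tate(M)=\ker(1+t)/\operatorname{im}(1+t),
\]
and write $[h]$ for the class of $h$. We give $\Tate(M)$ the twisted scalar multiplication $\lambda\cdot[h]=[\lambda^2h]$. A short exact sequence $0\to M'\to M\to M''\to 0$ gives a periodic long exact sequence. Its connecting map $\delta:\Tate(M'')\to\Tate(M')$ sends the class of the image of $n\in M$ to $[(1+t)n]$.

A \emph{rooted object} is an object $W$ of $\cZ$ with an automorphism $s$ such that
\[
t_A=s\,\rho^W_{A,A}
\]
is an involution of $H_W(AA)$ for every $A$. Morphisms of rooted objects are required to commute with $s$. An untwisted object is rooted with $s=\id$, and we always regard it in this way. For a rooted object put
\[
\Phi W(A)=\Tate\big(H_W(AA)\big),
\]
and let a morphism $f$ of $\cC$ act through $H_W(f\otimes f)$.

\begin{proposition}\label{prop_phi}
The maps $\rho^W_{A,BAB}:H_W(ABAB)\to H_W(BABA)$ make $\Phi W$ a cyclic functor, and hence an object of $\cZ$. A short exact sequence $0\to W'\to W\to W''\to 0$ of rooted objects gives a periodic exact sequence in $\cZ$,
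\[
\cdots\to\Phi W'\to\Phi W\to\Phi W''\xrightarrow{\ \delta\ }\Phi W'\to\Phi W\to\cdots .
\]
\end{proposition}

\begin{proof}
Let $f,g:A\to A'$, and let $h\in H_W(AA)$ be fixed by $t_A$. By naturality,
\[
H_W(f\otimes g)h+H_W(g\otimes f)h=(1+t_{A'})H_W(f\otimes g)h .
\]
So $\Phi W$ is additive on morphisms. It is $k$-linear by our choice of scalar multiplication.

By \eqref{eq_cyclic} we have
\[
t_{AB}=s\,\rho^W_{B,ABA}\,\rho^W_{A,BAB},\qquad t_{BA}=s\,\rho^W_{A,BAB}\,\rho^W_{B,ABA}.
\]
Hence $\rho^W_{A,BAB}$ intertwines $t_{AB}$ with $t_{BA}$, and induces a natural isomorphism $\Phi W(AB)\to\Phi W(BA)$. Equation \eqref{eq_cyclic} for $\Phi W$ follows from the instance
\[
\rho^W_{AB,CABC}=\rho^W_{B,CABCA}\,\rho^W_{A,BCABC}
\]
of \eqref{eq_cyclic} for $W$. Finally, the long exact sequence for $\Tate$ is natural. Its maps therefore commute with the action of morphisms of $\cC$ and with the rotations.
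\end{proof}

Put $R=\Phi\one$. For a simple object $a$, the space $\Hom(\one,aa)$ is one dimensional if $a$ is self-dual and zero otherwise. In characteristic $2$, an involution of a line is the identity. So $H_R(a)$ has the same dimension as $\Hom(\one,aa)$, and $FR$ is the sum of the self-dual simple objects. This proves part~\ref{main_central}.

\subsection{Two values of the functor}

\begin{lemma}\label{lem_phiL}
There is an isomorphism $L\cong\Phi L$.
\end{lemma}

\begin{proof}
In the decomposition \eqref{eq_annulus} of $H_L(AA)$, the involution $t_A$ exchanges the summands $(b,c)$ and $(c,b)$. On a summand with $b=c$ it is the flip. Therefore
\[
(x_b)_b\longmapsto\sum_b[x_b\otimes x_b]
\]
is an additive bijection $H_L(A)\to\Phi L(A)$. It is natural in $A$, and it is linear for the twisted scalars. It sends a pure tensor $x\otimes y\in H_L(AB)$ to $[x\otimes y\otimes x\otimes y]$. Rotating this class gives $[y\otimes x\otimes y\otimes x]$, which is the image of $y\otimes x$. So the bijection commutes with the rotations.
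\end{proof}

\begin{lemma}\label{lem_square}
If $U$ is untwisted, then $(UU,c_{U,U})$ is rooted, and
\[
\Phi(UU,c_{U,U})\cong R\otimes U .
\]
For a morphism $j$ of untwisted objects, $\Phi(j\otimes j)$ corresponds to $R\otimes j$. At $A=\one$ the isomorphism is the identity of $\Tate(\Hom_\cC(\one,UU))=H_R(U)$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma^U$. Let $\gamma_A:\Hom(\one,UAUA)\to\Hom(\one,UUAA)$ be composition with $U\otimes\sigma_A^{-1}\otimes A$. We first claim that
\begin{equation}\label{eq_gamma}
\gamma_A\,r_{UA,UA}=c_{U,U}\,\rho^{UU}_{A,A}\,\gamma_A .
\end{equation}
We have $r_{UA,UA}=r_{A,UAU}\,r_{U,AUA}$. By \eqref{eq_untwisted}, $r_{U,AUA}$ is composition with
\[
\sigma_{AUA}=(AU\otimes\sigma_A)(A\otimes\sigma_U\otimes A)(\sigma_A\otimes UA).
\]
On the left of \eqref{eq_gamma}, the crossing in $\gamma_A$ cancels the last of these three crossings. On the right, it cancels the first crossing in $\sigma^{UU}_A=(\sigma_A\otimes U)(U\otimes\sigma_A)$. By the naturality of $r$, both sides send $f$ to
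\[
r_{A,UUA}\big((A\otimes\sigma_U\otimes A)(\sigma_A\otimes UA)f\big).
\]
This proves \eqref{eq_gamma}. So $(UU,c_{U,U})$ is rooted, and $\gamma_A$ induces an isomorphism
\[
H_{R\otimes U}(A)=H_R(UA)=\Tate\big(\Hom(\one,UAUA)\big)\longrightarrow\Phi(UU,c_{U,U})(A),
\]
natural in $A$ and $U$.

It remains to compare the rotations. The rotation of $R\otimes U$ is $\rho^R_{A,UB}\circ H_R(\sigma_A\otimes B)$. It is induced by the map sending $f\in\Hom(\one,UABUAB)$ to
\[
f'=r_{A,UBAUB}\big((\sigma_A\otimes B\otimes\sigma_A\otimes B)f\big).
\]
Cancelling one pair of crossings in each expression, we find
\[
\gamma_{BA}(f')=r_{A,UUBAB}\big((\sigma_A\otimes\sigma_B^{-1}\otimes AB)f\big)=\rho^{UU}_{A,BAB}\,\gamma_{AB}(f).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm_main} part \ref{main_lift}: a half-braiding on $X$}\label{sec_lift}

In this section and the next, $\cC$ has the fusion rule \eqref{eq_rule} with $m$ even. The left and right dimensions of $X$ are roots of $d^2=1+md$, so both equal $1$.

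\subsection{The maps $i$ and $\pi$}

Let $u$ span $\Hom(\one,XX)$, and put $V=\Hom(X,XX)$, so that $\dim V=m$. By \eqref{eq_annulus},
\[
H_L(XX)=M_{\one X}\oplus M_{X\one}\oplus(V\otimes V),
\]
where the subscripts give the pair $(b,c)$. The involution $t=t_X$ exchanges the two lines $M_{\one X}$ and $M_{X\one}$, and it is the flip on $V\otimes V$.

For $\varphi\in\End(XX)$, the right partial trace of $\varphi$ is $\operatorname{Tr}(\varphi)\id_X$, where $\operatorname{Tr}$ is the categorical trace. Hence
\begin{equation}\label{eq_trace}
\pi\big((X\otimes\varphi)(u\otimes X)\big)=\operatorname{Tr}(\varphi)\,u .
\end{equation}

Since $\varepsilon i=1$, we have $i(\id_\one)=(\id_\one,\lambda\id_X)$ for some scalar $\lambda$. By naturality $i(u)=(u,\lambda\,u\otimes X)$. This vector is fixed by $t$, so
\begin{equation}\label{eq_iu}
i(u)=n_0+tn_0+e,
\end{equation}
where $n_0\in M_{\one X}$ is the first component $u$, and $e\in V\otimes V$ is a symmetric tensor. We have $\pi(tn_0)=\pi(n_0)=u$. On the other hand, \eqref{eq_trace} applied to the projection onto $\one\subset XX$ gives $\pi(tn_0)=\lambda u$. So $\lambda=1$, and
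\[
\pi i=1+\lambda=0 .
\]

Define a symmetric form $\omega$ on $V$ by $\pi(v\otimes v')=\omega(v,v')u$. Given $\psi\in\End(V)$, apply \eqref{eq_trace} to the endomorphism of $XX$ which acts by $\psi$ on $V$ and by zero on the unit summand. We get
\begin{equation}\label{eq_psi}
\pi\big((1\otimes\psi)e\big)=\operatorname{tr}(\psi)\,u .
\end{equation}
This says that the matrices of $e$ and $\omega$ are mutually inverse. In particular $e$ is nondegenerate, and one of these matrices is alternating if and only if the other is.

\begin{lemma}\label{lem_cover}
The object $L$ is an indecomposable projective, with socle $\one$ and top $\one$. If $S\not\cong\one$ is simple in $\cZ$, then $FS$ is a multiple of $X$.
\end{lemma}

\begin{proof}
We have $FL\cong 2\cdot\one\oplus mX$, so $\End(L)\cong\Hom(FL,\one)$ is two dimensional. It contains the nonzero nilpotent element $i\pi$, and is therefore local. So $L$ is an indecomposable injective, and also projective. Its socle and top are simple, and they are identified by $i$ and $\pi$. Finally, $\Hom(FS,\one)\cong\Hom(S,L)=0$.
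\end{proof}

\subsection{The object $R$ splits}

\begin{proposition}\label{prop_split}
The tensor $e$ is alternating, and $R=\one\oplus\tX$ with $F\tX\cong X$. The image of $\Phi\pi:\Phi L\to R$ is the summand $\one$.
\end{proposition}

\begin{proof}
We know that $FR\cong\one\oplus X$. By Lemma~\ref{lem_cover}, $R$ has two composition factors, $\one$ and an object $\tX$ with $F\tX\cong X$.

At $A=\one$, the morphisms $\Phi i:R\to\Phi L$ and $\Phi\pi:\Phi L\to R$ are given by $i$ and $\pi$, so both are nonzero there. At $A=X$ we have
\[
\Phi i\,[u]=[e],\qquad \Phi\pi\,[v\otimes v]=[\omega(v,v)u].
\]
The class $[e]$ vanishes exactly when $e$ is alternating.

Suppose that $e$, and hence $\omega$, is not alternating. Then $\Phi i$ is injective and $\Phi\pi$ is surjective. By Lemmas~\ref{lem_phiL} and~\ref{lem_cover}, $R$ has socle $\one$ and top $\one$. This is impossible for an object with composition factors $\one$ and $\tX$.

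So both morphisms vanish at $A=X$. The image of $\Phi\pi$ is then a subobject $\one$, and the kernel of $\Phi i$ is a complementary subobject $\tX$.
\end{proof}

This proves part~\ref{main_lift}.

\section{Isotropic subobjects}\label{sec_isotropic}

Let $K=\ker\pi$ be the radical of $L$, and let $i':\one\to K$ be the morphism induced by $i$. Put $Y=K/\one$, so that $FY\cong mX$.

Consider the form $\beta=\pi\mu:LL\to\one$. By \eqref{eq_algebra} it satisfies $\beta c_{L,L}=\beta$ and $\beta(i\otimes L)=\pi$. The induced morphism $L\to L^*$ is nonzero on the socle, so it is an isomorphism. The orthogonal complement of $\one$ is $K$. Hence $\beta$ descends to a nondegenerate symmetric form on $Y$. We call a subobject $U$ of $L$ or $Y$ \emph{isotropic} if the form vanishes on $UU$.

The next proposition is the only place where the residue of $m$ modulo $4$ is used. Its model is a classical fact about a binary permutation module of degree $2$ modulo $4$. On the vectors of even weight, half the weight is an invariant quadratic form that is nonzero on the all-ones vector. It therefore splits that vector off any isotropic submodule containing it.

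\begin{proposition}\label{prop_isotropic}
If $4$ divides $m$, then the only nonzero isotropic subobject of $L$ is its socle.
\end{proposition}

\begin{proof}
The sequence $0\to K\to L\to\one\to 0$ gives an exact sequence
\[
\Phi L\xrightarrow{\ \Phi\pi\ }R\xrightarrow{\ \delta\ }\Phi K\longrightarrow\Phi L .
\]
By Proposition~\ref{prop_split}, $\delta$ maps $\tX$ isomorphically onto the kernel $J$ of $\Phi K\to\Phi L$.

We first compare $\delta$ with $\Phi i'$. Since $e$ is alternating and nondegenerate, $V$ has a basis $v_1,v_1',\dots,v_{m/2},v_{m/2}'$ such that $e=\sum_j(v_j\otimes v_j'+v_j'\otimes v_j)$. Put
\[
n=n_0+\sum_j v_j\otimes v_j' .
\]
Then $(1+t)n=i(u)$ by \eqref{eq_iu}. The sum over $j$ equals $(1\otimes\psi)e$ for a projection $\psi$ of rank $m/2$. So \eqref{eq_psi} gives
\begin{equation}\label{eq_half}
\pi(n)=\Big(1+\frac m2\Big)u=u .
\end{equation}
It follows that $\delta[u]=[i'(u)]=\Phi i'[u]$. Thus $\Phi i'$ also maps $\tX$ isomorphically onto $J$.

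Now let $U\subset L$ be nonzero and isotropic. It contains the socle $\one$, and it is untwisted. By \eqref{eq_algebra} and isotropy, $\mu$ restricts to a morphism of rooted objects $(UU,c_{U,U})\to K$. Applying $\Phi$ and Lemma~\ref{lem_square} gives a morphism $R\otimes U\to\Phi K$. Let
\[
g:\tX\otimes U\longrightarrow\Phi K
\]
be its restriction. Since $\mu(i\otimes i)=i$, the restriction of $g$ to $\tX\otimes\one$ is that of $\Phi i'$.

We claim that $g$ takes values in $J$, that is, that the composite $g':\tX\otimes U\to\Phi L$ is zero. Evaluate at $A=\one$, where $\Phi L(\one)=\Hom_\cC(\one,L)$. There $g'$ is defined on the subspace $H_{\tX}(U)$ of $H_R(U)=\Tate(\Hom_\cC(\one,UU))$, and it sends $[f]$ to $\mu f$. Now $\varepsilon\mu f=(\varepsilon\otimes\varepsilon)f$ represents the image of $[f]$ under $H_R(\varepsilon)$. That image lies in $H_{\tX}(\one)=0$. So $\varepsilon$ vanishes on the image of $g'$ at $A=\one$.

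On the other hand, $\Phi L\cong L$ has simple socle. This socle is the image of $\one\subset R$ under $\Phi i$, so at $A=\one$ it contains the vector $i$. Since $\varepsilon i=1$, the image of $g'$ does not contain the socle. Hence $g'=0$.

Composing $g$ with a suitable isomorphism $J\cong\tX$, we obtain a morphism $\tX\otimes U\to\tX$ in $\cZ$ which is the identity on $\tX\otimes\one$. Its left partial trace is a morphism $U\to\one$ in $\cZ$, whose restriction to $\one$ is the dimension of $X$, namely $1$. So $\one$ is a direct summand of $U$. Since the socle of $U$ is $\one$, we conclude that $U=\one$.
\end{proof}

\begin{lemma}\label{lem_heart}
If $4$ divides $m$, then $Y$ is a direct sum of pairwise non-isomorphic self-dual simple objects, each of categorical dimension zero.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop_isotropic}, $Y$ has no nonzero isotropic subobject. For every $S\subset Y$ the subobject $S\cap S^\perp$ is isotropic, so $Y=S\oplus S^\perp$. Thus $Y$ is an orthogonal sum of simple objects, each carrying a nondegenerate form and hence self-dual. Two isomorphic summands would carry proportional forms. As $k$ is algebraically closed, a suitable diagonal in their sum would be isotropic. So the summands are pairwise non-isomorphic.

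Next apply $\Phi$ to $\beta:(LL,c_{L,L})\to\one$. Restricting to $\tX\otimes L$ and projecting to $\one\subset R$ gives a morphism $\tX\otimes L\to\one$. It is zero, because $L$ is self-dual and $\Hom(\tX,L)=0$. For $v\in\Hom_\cC(X,L)$, the class $[(v\otimes v)u]=H_R(v)[u]$ lies in $H_{\tX}(L)$. Evaluating at $A=\one$, we find $\beta(v\otimes v)u=0$.

Consequently, for each simple summand $S$ of $Y$, the nondegenerate form $(v,v')\mapsto\beta(v\otimes v')u$ on $\Hom_\cC(X,S)$ is alternating. So $FS$ is an even multiple of $X$, and $S$ has dimension zero.
\end{proof}

\section{Proof of Theorem~\ref{thm_main} part \ref{main_bound}: the bound on $m$}\label{sec_bound}

\subsection{Odd multiplicity}

Suppose that $m$ is odd. Since $X$ is self-dual, its left and right dimensions have a common value $d$, and $d^2=1+d$. The global dimension is $1+d^2=d\ne 0$. By \cite[Theorem 9.3]{ENO}, the rule \eqref{eq_rule} is realized in characteristic zero, and $m=1$ by \cite{O1}.

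\subsection{The heart is simple}

Suppose now that $m$ is a positive multiple of $4$, so that $Y\ne 0$. By Lemma~\ref{lem_cover} and (Z3), the injective hull $Q(S)$ of a simple object $S$ of $\cZ$ has top $S$. A simple summand of $Y$ is not projective, since it would then split off from $L$.

We work in the stable category of $\cZ$, that is, modulo morphisms factoring through projective objects. It is a triangulated category with the Krull--Schmidt property, and it inherits the tensor product. The shift $[1]$ is the cosyzygy functor, so $K\cong\one[-1]$. The first lemma is an argument of Auslander and Carlson \cite{AC}, adapted to our setting.

\begin{lemma}\label{lem_ac}
If $S$ is a simple summand of $Y$, then $Y\otimes S\cong S[-1]\oplus S[1]$ in the stable category.
\end{lemma}

\begin{proof}
Tensoring $0\to\one\to K\to Y\to 0$ with $S$ gives a triangle $S\to S[-1]\to Y\otimes S\to S[1]$. It suffices to show that its first map $i'\otimes S$ factors through a projective object. By rigidity, this follows if $i'\circ\ev:SS^*\to K$ does.

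The space $\Hom(\one,SS^*)$ is spanned by the coevaluation. So the injective hull of $SS^*$ has the form $L\oplus Q'$, where the socle of the summand $L$ is the image of the coevaluation and $Q'$ has no summand $L$. In particular $\Hom(Q',\one)=0$. Extend $i\circ\ev$ to a morphism $h:L\oplus Q'\to L$. Then $h(Q')\subset K$. Also, $h$ kills the socle of the summand $L$, because $S$ has dimension zero. Hence $h(L)\subset K$ as well, and $h$ gives the required factorization.
\end{proof}

\begin{lemma}\label{lem_nonproj}
If $S$ and $S'$ are simple summands of $Y$, then $S'\otimes S$ is not projective.
\end{lemma}

\begin{proof}
If $S'\cong S$, this holds because $S$ is self-dual and is a direct summand of $SS^*S$.

Suppose that $S'\not\cong S$ and that $S'\otimes S$ is projective. Since $S'$ is self-dual, $\Ext^2(S,S')\cong\Ext^2(S'\otimes S,\one)=0$. Let $U\subset K$ be the preimage of $S$. The sequence $0\to\one\to U\to S\to 0$ shows that $\Ext^1(U,S')\to\Ext^1(\one,S')$ is surjective. Its target is nonzero, since $S'$ is a quotient of the radical of the projective cover of $\one$. So there is an extension
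\[
0\to S'\to M\to U\to 0
\]
which does not split over $\one\subset U$.

The socle of $U$ is $\one$, so the socle of $M$ is $S'$, and $M$ embeds in $Q(S')$. The morphism $M\to U\subset L$ extends to $h:Q(S')\to L$. Since $Q(S')$ has top $S'$, the image of $h$ lies in $K$, and its image in the semisimple object $Y$ is $0$ or $S'$. But that image contains $U/\one=S$, a contradiction.
\end{proof}

\begin{proposition}\label{prop_simple}
The object $Y$ is simple.
\end{proposition}

\begin{proof}
Let $S$ be a simple summand of $Y$. By Lemma~\ref{lem_ac}, $Y\otimes S$ has exactly two indecomposable summands in the stable category. By Lemma~\ref{lem_nonproj}, every simple summand of $Y$ contributes at least one of them. So if $Y$ is not simple, then $Y=S\oplus S'$, and the objects $S\otimes S$ and $S'\otimes S$ are $S[1]$ and $S[-1]$ in some order.

Now $S\otimes S$ is self-dual, and duality exchanges $S[1]$ with $S[-1]$. Hence $S[1]\cong S[-1]$, and $S'\otimes S\cong S[1]$. In the same way $S\otimes S'\cong S'[1]$. The braiding then gives a stable isomorphism $S\cong S'$. Both objects are simple and not projective, so they are isomorphic in $\cZ$. This contradicts Lemma~\ref{lem_heart}.
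\end{proof}

\subsection{Counting multiplicities}

The object $I(X)$ is injective, and $\Hom(Y,I(X))\cong\Hom(FY,X)$ has dimension $m$. As $Y$ is simple, $I(X)$ contains $m$ copies of $Q(Y)$ as a direct summand. The object $Q(Y)$ has top and socle $Y$ and is not simple. So $X$ occurs at least $2m$ times in $FQ(Y)$, and at least $2m^2$ times in $FI(X)$. By (Z2), however,
\[
FI(X)\cong X\oplus XXX\cong m\cdot\one\oplus(m^2+2)X .
\]
Therefore $2m^2\le m^2+2$, which is false for $m\ge 4$. This completes the proof of part~\ref{main_bound}.

\subsection{The remaining case}

If $m\equiv 2\pmod 4$, the results of Section~\ref{sec_lift} still hold, but the coefficient $1+m/2$ in \eqref{eq_half} vanishes. Our argument then does not show that $Y$ is semisimple, and we do not know how to replace this step.

\begin{thebibliography}{99}

\bibitem{AC}
M.~Auslander and J.~F. Carlson.
\newblock Almost-split sequences and group rings.
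\newblock {\em J. Algebra}, 103:122--140, 1986.

\bibitem{BV}
A.~Brugui\`eres and A.~Virelizier.
\newblock On the center of fusion categories.
\newblock {\em Pacific J. Math.}, 264(1):1--30, 2013.

\bibitem{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik.
\newblock {\em Tensor Categories}.
\newblock Mathematical Surveys and Monographs 205. Amer. Math. Soc., 2015.

\bibitem{ENO}
P.~Etingof, D.~Nikshych, and V.~Ostrik.
\newblock On fusion categories.
\newblock {\em Ann. of Math.}, 162(2):581--642, 2005.

\bibitem{EO}
P.~Etingof and V.~Ostrik.
\newblock On the Frobenius functor for symmetric tensor categories in fusion categories.
\newblock {\em J. Reine Angew. Math.}, 773:165--198, 2021.

\bibitem{EOV}
P.~Etingof, V.~Ostrik, and S.~Venkatesh.
\newblock Computations in symmetric fusion categories in characteristic $p$.
\newblock {\em Int. Math. Res. Not.}, 2017(2):468--489, 2017.

\bibitem{GSY}
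T.~Gannon, A.~Schopieray, and H.~Yadav.
\newblock On Haagerup--Izumi fusion categories.
\newblock arXiv:2609.25185, 2026.

\bibitem{G}
S.~Gelaki.
\newblock Simple generators of fusion categories in arbitrary characteristic.
\newblock arXiv:2612.02911, 2026.

\bibitem{K1}
D.~Kaledin.
\newblock Non-commutative Hodge-to-de Rham degeneration via the method of Deligne--Illusie.
\newblock {\em Pure Appl. Math. Q.}, 4(3):785--875, 2008.

\bibitem{K2}
D.~Kaledin.
\newblock Trace theories and localization.
\newblock {\em Contemp. Math.}, 643:227--262, 2015.

\bibitem{NS1}
S.-H. Ng and P.~Schauenburg.
\newblock Higher Frobenius--Schur indicators for pivotal categories.
\newblock {\em Contemp. Math.}, 441:63--90, 2007.

\bibitem{NS2}
S.-H. Ng and P.~Schauenburg.
\newblock Congruence subgroups and generalized Frobenius--Schur indicators.
\newblock {\em Comm. Math. Phys.}, 300(1):1--46, 2010.

\bibitem{O1}
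V.~Ostrik.
\newblock Fusion categories of rank 2.
\newblock {\em Math. Res. Lett.}, 10(2-3):177--183, 2003.

\bibitem{O2}
V.~Ostrik.
\newblock On symmetric fusion categories in positive characteristic.
\newblock {\em Selecta Math.}, 26, article 36, 2020.

\bibitem{S}
K.~Shimizu.
\newblock On unimodular finite tensor categories.
\newblock {\em Int. Math. Res. Not.}, 2017(1):277--322, 2017.

\end{thebibliography}

\end{document}
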